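\documentclass[12pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[Exponential barriers and Lyapunov stability]{Exponential barriers and
Lyapunov stability for contact-type Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Ni and Yan for the exponential
stability of a stationary solution $u_-$ of $u_t+G(x,Du)+W(x,u)=0$ on a closed
manifold. Here $G$ is only continuous, convex and coercive, and $W$ need not be
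monotone in $u$. The criterion supplies a number $\zeta>0$ and a strict
subsolution $w$ of an auxiliary equation. We show that the functions
$u_-\pm s\,e^{(u_--w)/\zeta-At}$ are barriers for small $s>0$, so that the
theorem follows from the comparison principle. No minimizing curves or Mather
measures are needed. We also give short proofs of the companion criteria for
instability and for global stability, under the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. This paper concerns the
Cauchy problem
\begin{equation}\label{ee}\tag{eHJ}
\left\{
\begin{aligned}
&u_t+H(x,Du,u)=0\quad\text{in }M\times(0,+\infty),\\
&u(\cdot,0)=\varphi\in C(M),
\end{aligned}
\right.
\end{equation}
and its equilibria, which are the solutions of
\begin{equation}\label{se}\tag{sHJ}
H(x,Du,u)=0\quad\text{in }M.
\end{equation}
Solutions, subsolutions and supersolutions are meant in the viscosity sense,
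and $T^-_t\varphi$ is the solution of \eqref{ee} at time $t$. Without
monotonicity of $H$ in $u$, the semigroup $T^-_t$ may increase distances, and
one asks which equilibria attract their neighbors.

\begin{defn}[{\cite{RWY}}]
A solution $u_-$ of \eqref{se} is Lyapunov stable if
$\sup_{t>0}\|T^-_t\varphi-u_-\|_\infty\to0$ as $\|\varphi-u_-\|_\infty\to0$,
and unstable if not. A Lyapunov stable solution is locally (resp.\ globally)
asymptotically stable if $T^-_t\varphi\to u_-$ uniformly as $t\to+\infty$ for
all $\varphi$ near $u_-$ (resp.\ for all $\varphi$) in $C(M)$.
\end{defn}

For $C^3$ Tonelli Hamiltonians, Ruan, Wang and Yan \cite{RWY} found stability
and instability criteria involving the averages of $\partial_uH$ against Mather
measures. Ni and Yan \cite{NY} then obtained such criteria for nonsmooth
Hamiltonians
\[H(x,p,u)=G(x,p)+W(x,u).\]
Their hypotheses, which are in force throughout this paper, are:
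\begin{itemize}
\item[(A1)] $G\in C(T^*M)$ is convex in $p$, and $G(x,p)\to+\infty$ as
$|p|\to+\infty$, uniformly in $x$.
\item[(A2)] $W$ and $\partial_uW$ belong to $C(M\times\R)$, and
$|\partial_uW|\leq\Lambda$ for some $\Lambda>0$.
\end{itemize}
The three theorems stated below are due to Ni and Yan. Our contribution is a
simpler proof of each.

If $F$ satisfies (A1), its critical value $c(F)$ is the only constant $c$ for
which $F(x,Dw)=c$ has a solution. Given a solution $u_-$ of \eqref{se}, put
\begin{gather*}
H_-(x,p):=H(x,p,u_-(x)),\qquad a(x):=\partial_uW(x,u_-(x)),\\
c(\ep):=c\big(H(x,p,u_-(x)+\ep)\big).
\end{gather*}
We keep the labels of \cite{NY} for the various conditions.

\begin{prop}\label{A3}
The function $c(\ep)$ is Lipschitz, and it has a left derivative
$\lambda:=D^-c(\ep)|_{\ep=0}$. The following are equivalent:
\begin{itemize}
\item[(A3)$_1$] $c(H_--\zeta a)<0$ for some $\zeta>0$.
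\item[(A3)$_2$] $H_-(x,Dw)-\zeta a(x)\leq-\eta$ a.e., for some $\eta,\zeta>0$
and some Lipschitz function $w$.
\item[(A3)$_3$] $\lambda>0$.
\end{itemize}
\end{prop}

The main theorem is the following.

\begin{thm}\label{thm1}
Let $u_-$ solve \eqref{se} and satisfy one of {\rm (A3)$_1$--(A3)$_3$}. For each
$A\in(0,\lambda)$ there are $C_A,\Delta_A>0$ such that
\begin{equation}\label{decay}
\|T^-_t\varphi-u_-\|_\infty\leq C_Ae^{-At}\|\varphi-u_-\|_\infty
\end{equation}
whenever $t\geq0$ and $\|\varphi-u_-\|_\infty\leq\Delta_A$. In particular,
$u_-$ is locally asymptotically stable, and there is $\Delta>0$ such that
\begin{equation}\label{rate}
\limsup_{t\to+\infty}\frac{\ln\|T^-_t\varphi-u_-\|_\infty}{t}\leq-\lambda
\quad\text{if }\|\varphi-u_-\|_\infty\leq\Delta.
\end{equation}
\end{thm}

The proof in \cite{NY} adapts that of \cite{RWY}. It turns (A3) into a
condition on Mather measures, transfers this condition to long calibrated
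curves, approximates the minimizers for perturbed data by calibrated curves,
and iterates in time. We use the function $w$ of (A3)$_2$ directly. Once $w$ is
smoothed, convexity of $G$ shows that
\begin{equation}\label{barriers}
u_-(x)\pm s\exp\Big(\frac{u_-(x)-w(x)}{\zeta}-At\Big)
\end{equation}
are a supersolution and a subsolution of the evolution equation, for suitable
$A>0$ and small $s>0$. The reason is that a perturbation $z$ of this form
changes the gradient by $(z/\zeta)(Du_--Dw)$. The gradient thus stays on the
line through $Du_-$ and $Dw$, along which convexity controls $H_-$, and the
resulting bound cancels the term $a(x)z$ coming from $W$. In the eikonal
example of \cite{NY} the cancellation is exact.

\begin{ex}
Let $\phi\in C^1(M)$ and $\kappa>0$, and consider
\[u_t+|Du|-|D\phi|+(\kappa-|D\phi|)(u-\phi)=0.\]
Condition {\rm (A3)$_2$} holds for $u_-=\phi$ with $w=0$, $\zeta=1$ and
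$\eta=\kappa$. Let $z=se^{\phi-\kappa t}$ with $|s|\leq e^{-\max\phi}$. Then
$|D(\phi+z)|=(1+z)|D\phi|$, so $\phi+z$ is a classical solution.
\end{ex}

Taking a logarithm instead of an exponential gives the instability criterion,
for which \cite{NY} uses the superposition principle for closed measures.

\begin{thm}\label{thm2}
Let $u_-$ solve \eqref{se}, and suppose that $\lambda<0$. Then there is
$\Delta>0$ such that
\[\limsup_{t\to+\infty}\|T^-_t(u_--\delta)-u_-\|_\infty\geq\Delta
\quad\text{for all }\delta>0,\]
so $u_-$ is unstable. Moreover, $\lambda<0$ holds if and only if
$\int a\,d\mu<0$ for some Mather measure $\mu$ of $H_-$.
\end{thm}

The global criterion imposes the stability condition at every subsolution:
\begin{itemize}
\item[(A5)] For each subsolution $u$ of \eqref{se} there is $\zeta>0$ with
\[c\big(H(x,p,u(x))-\zeta\,\partial_uW(x,u(x))\big)<0.\]
\end{itemize}
This is (A5)$_1$ in \cite{NY}. By Proposition \ref{sub} below, it is equivalent
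to the almost everywhere version (A5)$_2$, which is formed as in (A3)$_2$.

\begin{thm}\label{thm3}
Under {\rm (A5)}, any solution of \eqref{se} is the only solution and is
globally asymptotically stable.
\end{thm}

To prove it, we use the lower barrier to push an arbitrary subsolution
downward. This replaces the forward semigroup and the forward weak KAM
solutions of \cite{NY}.

The closest earlier use of barriers that we know is by Xu, Yan and Zhao
\cite{XYZ}. They perturb a smooth solution on the circle by small multiples of
a suitable function, in a setting where the Aubry set is a periodic orbit. The
introduction of \cite{RWY} notes that this route was not available in arbitrary
dimension. Formula \eqref{barriers} provides such a perturbation in any
dimension and without smoothness. It combines two classical devices:
Kruzhkov's exponential change of unknown (see \cite{BCD}), and convex
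combination with a strict subsolution, as in Ishii \cite{I}. Strict
subsolutions are also used for degenerate discounted equations in \cite{Z}. For
smooth Tonelli Hamiltonians with $W$ linear in $u$, Jin, Yan and Zhao
\cite{JYZ} relate strict subsolutions to the existence of an asymptotically
stable solution, and they show that the rate of \cite{RWY} is attained.
Corollary \ref{sharp} below is the nonsmooth counterpart of the latter result.
Finally, \cite{NY} acknowledges another proof of Theorem \ref{thm2}, by L.~Jin,
which we have not seen.

\subsection*{Notation}
The Riemannian distance is $d$, and $\partial^+u(x)$, $\partial^-u(x)$ are the
superdifferential and the subdifferential of $u$ at $x$. The set of continuous
subsolutions of \eqref{se} is $\cS$. We set $\ln0=-\infty$.

\subsection*{Organization}
Section \ref{Sec2} lists the standard facts that we quote. Section \ref{Sec3}
contains the proofs of Proposition \ref{A3} and Theorem \ref{thm1}. Theorems
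\ref{thm2} and \ref{thm3} are proved in Sections \ref{Sec4} and \ref{Sec5}. No
result of \cite{NY} is used.

\section{Preliminaries}\label{Sec2}

Theorem \ref{thm1} needs only the first two propositions of this section.

\begin{prop}[{\cite{F}, \cite[Section 2]{DFIZ}}]\label{sub}
Let $F$ satisfy {\rm (A1)}. A function $w\in C(M)$ is a subsolution of
$F(x,Dw)=c$ if and only if it is Lipschitz and $F(x,Dw)\leq c$ a.e. Moreover,
\begin{equation}\label{cF}
c(F)=\inf\{c:\ F(x,Dw)=c\text{ has a subsolution}\}
=\inf_{w\in C^1(M)}\max_{x\in M}F(x,Dw(x)).
\end{equation}
\end{prop}

Taking $F(x,p)=H(x,p,w(x))$, we see that the first assertion also applies
to \eqref{se}.

\begin{prop}[{\cite[Sections 2 and 3]{IWWY}, \cite{NWY}}]\label{cauchy}
Problem \eqref{ee} has a unique continuous solution, which is locally Lipschitz
on $M\times[0,+\infty)$ when $\varphi$ is Lipschitz. A continuous subsolution
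which lies below a continuous supersolution at $t=0$ does so for all $t\geq0$.
Consequently $T^-_t$ is an order-preserving semigroup, its fixed points are the
solutions of \eqref{se}, and
\begin{equation}\label{gap}
\delta e^{-\Lambda t}\leq T^-_t\varphi-T^-_t(\varphi-\delta)
\leq\delta e^{\Lambda t}\quad\text{for }\delta>0.
\end{equation}
In particular, each $T^-_t$ is continuous on $C(M)$.
\end{prop}

The next facts are used in Section \ref{Sec5}.

\begin{prop}\label{visc}
The set $\cS$ is closed in $C(M)$. If $U$ solves \eqref{ee}, then:
\begin{itemize}
\item[(1)] If $\phi$ is $C^1$ and $U-\phi$ has a local maximum relative to
$M\times[0,\tau]$ at a point with $0<t\leq\tau$, then
$\phi_t+H(x,D\phi,U)\leq0$ at that point.
\item[(2)] If $U$ is bounded, then
$\overline U(x):=\limsup_{y\to x,\,t\to+\infty}U(y,t)$ belongs to $\cS$.
\end{itemize}
\end{prop}

In (1), the case $t=\tau$ is obtained by making the maximum strict and adding
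$\ep/(\tau-t)$ to $\phi$; see \cite[Section 10.2]{E}. Closedness of $\cS$ and
(2) are instances of the stability of subsolutions \cite[Section 6]{CIL}. For
(2) one applies it to the translates $U(x,t+n)$, and recalls that a bounded
upper semicontinuous subsolution is Lipschitz by coercivity.

Measures enter only in the last assertion of Theorem \ref{thm2}. A Borel
probability measure $\mu$ on $TM$ is closed if $\int|v|\,d\mu<+\infty$ and
$\int\langle Df(x),v\rangle\,d\mu=0$ for all $f\in C^1(M)$.

\begin{prop}[{\cite[appendix of the arXiv version]{DFIZ}}]\label{Mather}
Let $F$ satisfy {\rm (A1)} and be superlinear in $p$, and let $L_F$ be its
Legendre transform. Then
\[-c(F)=\min\Big\{\int_{TM}L_F\,d\mu:\ \mu\text{ closed}\Big\}.\]
\end{prop}

The minimizers are the Mather measures of $F$. As usual, and as in \cite{NY},
a Hamiltonian that is only coercive is first made superlinear by a change for
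large $|p|$.

\section{Proof of Theorem \ref{thm1}}\label{Sec3}

Let $\omega(r)$ be the maximum of $|\partial_uW(x,u_-(x)+z)-a(x)|$ over
$x\in M$ and $|z|\leq r$. Then $\omega$ is nondecreasing, $\omega(r)\to0$ as
$r\to0$, and
\begin{equation}\label{taylor}
\big|H(x,p,u_-(x)+z)-H_-(x,p)-a(x)z\big|\leq|z|\,\omega(|z|)
\end{equation}
for all $(x,p)\in T^*M$ and $z\in\R$.

\begin{proof}[Proof of Proposition \ref{A3}]
By \eqref{cF}, $|c(F_1)-c(F_2)|\leq\sup|F_1-F_2|$. Hence $c(\ep)$ is
$\Lambda$-Lipschitz, and so is
\[\beta(\zeta):=c(H_--\zeta a).\]
For the same reason, \eqref{taylor} gives
$|c(-\zeta)-\beta(\zeta)|\leq\zeta\omega(\zeta)$ for $\zeta>0$. We have
$\beta(0)=c(0)=0$, because $u_-$ solves $H_-(x,Du)=0$. Taking convex
combinations of the functions $w$ in \eqref{cF} shows that $\beta$ is convex.
Therefore $\lambda$ exists, and
\begin{equation}\label{lambda}
\lambda=\lim_{\zeta\to0^+}\frac{-\beta(\zeta)}{\zeta}
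=\sup_{\zeta>0}\frac{-\beta(\zeta)}{\zeta}.
\end{equation}
Thus (A3)$_1$ is equivalent to (A3)$_3$. It is equivalent to (A3)$_2$ by
Proposition \ref{sub}.
\end{proof}

We now construct the barriers. The two sides are stated separately, since
Section \ref{Sec5} needs the lower one for an arbitrary subsolution.

\begin{lem}\label{key}
Let $u$ be Lipschitz on $M$, and let $\zeta>0$ and $A\in\R$ satisfy
\[c\big(H(x,p,u(x))-\zeta\,\partial_uW(x,u(x))\big)<-\zeta A.\]
There is a positive Lipschitz function $\psi$ on $M$ such that, for all
$s\in(0,1]$, the following hold in the viscosity sense.
\begin{itemize}
\item[(1)] If $u$ is a subsolution of \eqref{se}, then $v=u-s\psi$ satisfies
$H(x,Dv,v)\leq A(v-u)$.
\item[(2)] If $u$ is a supersolution of \eqref{se}, then $v=u+s\psi$ satisfies
$H(x,Dv,v)\geq A(v-u)$.
\end{itemize}
\end{lem}

\begin{proof}
In this proof $H_-$, $a$ and $\omega$ are formed with $u$ in place of $u_-$;
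estimate \eqref{taylor} remains valid. By \eqref{cF}, there are $B>A$ and
$w\in C^1(M)$ with
\begin{equation}\label{w}
H_-(x,Dw(x))\leq\zeta\,(a(x)-B)\quad\text{for all }x\in M.
\end{equation}
Set
\[\psi:=e^{(u-w)/\zeta}.\]
After adding a large constant to $w$, we have $\max\psi<\zeta$ and
$\omega(\max\psi)\leq B-A$.

Let $v=u\pm s\psi$. Fix $x\in M$, and put $z:=v(x)-u(x)$ and
$\theta:=z/\zeta\in(-1,1)$. Since $u-w$ is Lipschitz, expanding the exponential
gives
\[v(y)-v(x)=(1+\theta)\big(u(y)-u(x)\big)-\theta\big(w(y)-w(x)\big)+o(d(x,y)).\]
As $1+\theta>0$, every $q\in\partial^+v(x)$ (resp.\ $\partial^-v(x)$) has the
form
\[q=(1+\theta)p-\theta Dw(x)\quad\text{with }p\in\partial^+u(x)\
(\text{resp.\ }\partial^-u(x)).\]

In case (1), take $q\in\partial^+v(x)$, so that $H_-(x,p)\leq0$. Since
$-1<\theta<0$, the covector $q$ is a convex combination of $p$ and $Dw(x)$. By
\eqref{w},
\[H_-(x,q)\leq(1+\theta)H_-(x,p)-\theta H_-(x,Dw(x))\leq-z\,(a(x)-B).\]
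Then \eqref{taylor} gives $H(x,q,v(x))\leq Bz+(B-A)|z|=Az$.

In case (2), take $q\in\partial^-v(x)$, so that $H_-(x,p)\geq0$. Now
$\theta>0$, and $p$ is a convex combination of $q$ and $Dw(x)$. Hence
\[H_-(x,q)\geq(1+\theta)H_-(x,p)-\theta H_-(x,Dw(x))\geq-z\,(a(x)-B),\]
and \eqref{taylor} gives $H(x,q,v(x))\geq Bz-(B-A)z=Az$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0<A<\lambda$. By \eqref{lambda}, $\beta(\zeta)<-\zeta A$ for some
$\zeta>0$, so Lemma \ref{key} applies to $u_-$. For $s\in[0,1]$, set
\[v^\pm(x,t):=u_-(x)\pm se^{-At}\psi(x).\]
These functions are differentiable in $t$, with $v^\pm_t=-A(v^\pm-u_-)$. A test
function touching $v^\pm$ at $(x,t)$, $t>0$, has this time derivative there,
and at the fixed time $t$ it is a test function for $v^\pm(\cdot,t)$. By Lemma
\ref{key}, $v^+$ is therefore a supersolution and $v^-$ a subsolution of the
evolution equation.

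Put $\Delta_A:=\min\psi$. If $\|\varphi-u_-\|_\infty\leq\Delta_A$, take
$s=\|\varphi-u_-\|_\infty/\Delta_A$. Then
$v^-(\cdot,0)\leq\varphi\leq v^+(\cdot,0)$, and by comparison
\[|T^-_t\varphi-u_-|\leq se^{-At}\psi\quad\text{for all }t\geq0.\]
This is \eqref{decay} with $C_A=\max\psi/\min\psi$.

Finally, let $\Delta:=\Delta_{\lambda/2}$. An orbit starting within distance
$\Delta$ of $u_-$ converges to $u_-$. For each $A\in(0,\lambda)$ we may then
apply \eqref{decay} from some later time on, and \eqref{rate} follows.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{Sec4}

Lemma \ref{key} produced a perturbation of $u_-$ from a subsolution for
$H_--\zeta a$. Here we go the other way. For $\delta>0$, let
\[U(x,t):=T^-_t(u_--\delta)(x),\qquad z(x,t):=u_-(x)-U(x,t).\]
By Proposition \ref{cauchy}, $z$ is positive and locally Lipschitz. The next
lemma holds whatever the sign of $\lambda$.

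\begin{lem}\label{lower}
If $0\leq t_1<t_2$ and $z\leq r$ on $M\times[t_1,t_2]$, then
\[\max_Mz(\cdot,t_2)\geq e^{-(\lambda+\omega(r))(t_2-t_1)}\min_Mz(\cdot,t_1).\]
\end{lem}

\begin{proof}
Let $\zeta>0$ be the minimum of $z$ on $M\times[t_1,t_2]$. On this set, define
\[f:=u_--\zeta\ln z,\qquad\theta:=\zeta/z\in(0,1].\]
The function $f$ is Lipschitz, with $f_t=\theta U_t$ and
$Df=(1-\theta)Du_-+\theta DU$ a.e. By convexity, the equations for $u_-$ and
$U$, and \eqref{taylor}, we have a.e.
\begin{align*}
f_t+H_-(x,Df)&\leq\theta\big(U_t+H_-(x,DU)\big)\\
&=\theta\big(H_-(x,DU)-H(x,DU,u_--z)\big)\leq\zeta\big(a(x)+\omega(r)\big).
\end{align*}
Put $T:=t_2-t_1$ and $w(x):=\frac1T\int_{t_1}^{t_2}f(x,t)\,dt$. Then $w$ is
Lipschitz and $Dw=\frac1T\int_{t_1}^{t_2}Df\,dt$ a.e. Averaging in $t$ and
using Jensen's inequality, we get
\[H_-(x,Dw)-\zeta a(x)\leq\zeta\omega(r)
+\frac{\zeta}{T}\ln\frac{z(x,t_2)}{z(x,t_1)}\quad\text{for a.e. }x\in M.\]
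By \eqref{lambda} and Proposition \ref{sub},
\[-\lambda\leq\frac{\beta(\zeta)}{\zeta}\leq\omega(r)
+\frac1T\ln\frac{\max_Mz(\cdot,t_2)}{\min_Mz(\cdot,t_1)}.\qedhere\]
\end{proof}

The next lemma serves only to restate the hypothesis $\lambda<0$. Its proof is
the usual compactness argument, as in \cite{NY}.

\begin{lem}\label{measure}
The number $\lambda$ is the minimum of $\int a\,d\mu$ over the Mather measures
$\mu$ of $H_-$.
\end{lem}

\begin{proof}
The solutions of $H_-(x,Dw)-\zeta a=\beta(\zeta)$ with $\zeta\in[0,1]$ are
equi-Lipschitz. So we may make $G$ superlinear without changing $\beta$ on
$[0,1]$. Let $L_-$ be the Legendre transform of $H_-$. By Proposition
\ref{Mather}, $-\beta(\zeta)$ is the minimum of $\int(L_-+\zeta a)\,d\mu$ over
closed measures. A Mather measure $\mu$ of $H_-$ has $\int L_-\,d\mu=0$, so
$-\beta(\zeta)\leq\zeta\int a\,d\mu$. Hence $\lambda\leq\int a\,d\mu$.

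Conversely, let $\mu_\zeta$ be a minimizer for $\zeta\in(0,1]$. Then
\[0\leq\int L_-\,d\mu_\zeta=-\beta(\zeta)-\zeta\int a\,d\mu_\zeta
\leq\zeta\Big(\lambda-\int a\,d\mu_\zeta\Big)\leq2\Lambda\zeta.\]
Since $L_-$ is superlinear, the measures $\mu_\zeta$ are tight and $|v|$ is
uniformly integrable with respect to them. Thus they have a weak limit point
$\mu$ as $\zeta\to0$, and $\mu$ is closed. The display and lower semicontinuity
give $\int L_-\,d\mu\leq0$, so $\mu$ is a Mather measure. The display also
gives $\int a\,d\mu\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $\Delta>0$ with $\lambda+\omega(\Delta)<0$. If
$\limsup_{t\to+\infty}\|z(\cdot,t)\|_\infty<\Delta$, then $z\leq\Delta$ on
$M\times[t_1,+\infty)$ for some $t_1$. Lemma \ref{lower} now gives
$\max_Mz(\cdot,t_2)\to+\infty$ as $t_2\to+\infty$, a contradiction. The last
assertion follows from Lemma \ref{measure}.
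\end{proof}

Lemma \ref{lower} also shows that \eqref{rate} cannot be improved.

\begin{cor}\label{sharp}
In the setting of Theorem \ref{thm1}, for every $\delta\in(0,\Delta]$,
\[\lim_{t\to+\infty}\frac{\ln\|T^-_t(u_--\delta)-u_-\|_\infty}{t}=-\lambda.\]
\end{cor}

\begin{proof}
For each $r>0$ we have $z\leq r$ at all large times. By Lemma \ref{lower}, the
lower limit is at least $-\lambda-\omega(r)$. Let $r\to0$ and use \eqref{rate}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{Sec5}

Assume (A5), and let $u_-$ be a solution of \eqref{se}. It satisfies (A3)$_1$,
so Theorem \ref{thm1} applies to it.

We first record a gradient bound. By (A1), $G(x,p)\geq|p|/C-C$ for some $C>0$.
By (A2), there is then $C_0>0$ such that $H(x,p,r)\leq0$ implies
$|p|\leq C_0\sqrt{1+r^2}$. Thus every $w\in\cS$ satisfies
\begin{equation}\label{grad}
|Dw|\leq C_0\sqrt{1+w^2}\quad\text{a.e.}
\end{equation}
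For a Lipschitz function $w$, \eqref{grad} says that $\arsinh w$ is
$C_0$-Lipschitz. Since $M$ has finite diameter, we obtain the following.

\begin{lem}\label{compact}
For each $R>0$, the Lipschitz functions $w$ satisfying \eqref{grad} and
$\min_M|w|\leq R$ are uniformly bounded and equi-Lipschitz.
\end{lem}

The main step is a continuity argument.

\begin{lem}\label{slide}
The set $I:=\{\max_M(w-u_-):\ w\in\cS\}$ equals $(-\infty,0]$. In particular,
$u_-$ is the largest subsolution and the only solution of \eqref{se}.
\end{lem}

\begin{proof}
The set $I$ is closed, by Lemma \ref{compact}, the Arzel\`a--Ascoli theorem and
the closedness of $\cS$. By (A5), Lemma \ref{key}(1) applies with $A=0$ to any
$w\in\cS$. It gives $\psi>0$ such that $w-s\psi\in\cS$ for all $s\in(0,1]$. So
each point of $I$ is a limit of strictly smaller points of $I$. If $r\in I$ and
$r'<r$, the least element of $I\cap[r',r]$ must therefore be $r'$. Hence
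\begin{equation}\label{halfline}
(-\infty,r]\subset I\quad\text{for every }r\in I.
\end{equation}

Let $\Delta$ be as in Theorem \ref{thm1}. If $w\in\cS$ and $w\leq u_-+\Delta$,
then comparison gives $w\leq T^-_t(u_-+\Delta)$ for all $t$, and the right-hand
side tends to $u_-$. Thus $I\cap(0,\Delta]=\emptyset$. Since $0\in I$,
\eqref{halfline} yields $I=(-\infty,0]$.

So $u_-$ is the largest element of $\cS$. The same argument applies to any
other solution, which proves uniqueness.
\end{proof}

Convergence from below now follows by the standard monotonicity argument
(compare \cite{NW}).

\begin{lem}\label{below}
If $w\in\cS$, then $T^-_tw\to u_-$ uniformly as $t\to+\infty$.
\end{lem}

\begin{proof}
By comparison and Lemma \ref{slide}, $w\leq T^-_tw\leq u_-$. The semigroup
property then shows that $U(x,t):=T^-_tw(x)$ is nondecreasing in $t$. Hence
$H(x,DU,U)\leq0$ a.e. Since $U$ is bounded, the functions $U(\cdot,t)$ are
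equi-Lipschitz, and so they converge uniformly. The limit is fixed by the
semigroup, so it equals $u_-$ by Lemma \ref{slide}.
\end{proof}

\begin{lem}\label{above}
If $k>\max_Mu_-$ is a constant, then $T^-_tk\to u_-$ uniformly as
$t\to+\infty$.
\end{lem}

\begin{proof}
Let $U(x,t):=T^-_tk(x)\geq u_-(x)$. To bound $U$ from above, fix $\tau>0$ and
consider the Lipschitz function
\[w(x):=\max_{0\leq t\leq\tau}U(x,t)\geq k.\]
Let $x$ be a point where $w$ is differentiable. If $w(x)=k$, then $x$ is a
minimum point and $Dw(x)=0$. If $w(x)>k$, then $w(x)=U(x,t)$ for some
$t\in(0,\tau]$. Take $\phi\in C^1(M)$ such that $w-\phi$ has a local maximum at
$x$. Then $U-\phi$ has a local maximum relative to $M\times[0,\tau]$ at
$(x,t)$, and Proposition \ref{visc}(1) gives $H(x,Dw(x),w(x))\leq0$.

In both cases the inequality in \eqref{grad} holds at $x$. Moreover
$\min_Mw=k$, since otherwise $w$ would be a subsolution lying strictly above
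$u_-$, contrary to Lemma \ref{slide}. By Lemma \ref{compact}, $w$ is bounded
independently of $\tau$. Hence $U$ is bounded.

We finish with a half-relaxed limit, as in \cite{NY}. Proposition \ref{visc}(2)
and Lemma \ref{slide} give $\overline U\leq u_-$. Since $M$ is compact and
$U\geq u_-$, this means that $U(\cdot,t)\to u_-$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Uniqueness is contained in Lemma \ref{slide}, and Lyapunov stability in Theorem
\ref{thm1}. Given $\varphi\in C(M)$, Lemma \ref{slide} provides $w\in\cS$ with
$\max_M(w-u_-)=-\|\varphi-u_-\|_\infty$, so that $w\leq\varphi$. Choose a
constant $k$ larger than both $\max_M\varphi$ and $\max_Mu_-$. Then
\[T^-_tw\leq T^-_t\varphi\leq T^-_tk\quad\text{for all }t\geq0,\]
and Lemmas \ref{below} and \ref{above} show that $T^-_t\varphi\to u_-$
uniformly.
\end{proof}

\end{document}
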